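\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ric}{{\rm Ric}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\dv}{{\rm div}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Steady solitons with positive Ricci curvature]{Steady Ricci Solitons with Positive Ricci Curvature and Nontrivial Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete steady gradient Ricci solitons with bounded curvature and strictly positive Ricci curvature on $\R^3\times S^2$, and on its product with any closed Einstein manifold of positive scalar curvature. So a steady soliton of positive Ricci curvature need not be diffeomorphic to Euclidean space, and its fundamental group can be any finite group.
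\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}

This article concerns the topology of steady Ricci solitons. A {\em steady gradient Ricci soliton} is a complete Riemannian manifold $(M^n,g)$ with a function $f$, the {\em potential}, such that
\begin{equation}\label{sol}
\ric(g)=\nabla^2f.
\end{equation}
If $\ric>0$ then $f$ is strictly convex. Hamilton \cite{Ha3} observed that if, in addition, the scalar curvature attains its maximum, then $f$ has a critical point and $M$ is diffeomorphic to $\R^n$.

It has been an open problem whether the second hypothesis is needed; see \cite[\S4]{DH}. A critical point is known to exist in dimension three \cite{La2}, for K\"ahler solitons with nonnegative bisectional curvature \cite{DZ}, and for noncollapsed four-dimensional solitons with positive curvature operator \cite{Fa}. On the topological side, Deng and Hao \cite{DH} proved that the fundamental group of a steady soliton with nonnegative sectional curvature is trivial or infinite.

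Many steady solitons with nontrivial topology are known. The multiple warped products of \cite{Iv}, \cite{DW} and \cite{BDGW} have $\ric\geq0$, as do the K\"ahler examples on canonical bundles \cite{Cao}, \cite{Ya}. Solitons on other line bundles were found in \cite{St}, \cite{Ap} and \cite{Wi}. In all of these $f$ is critical along the zero section, so the Ricci tensor vanishes in the directions tangent to it. As far as we know, every earlier example with $\ric>0$ lives on $\R^n$.

We show here that the topological conclusion fails without the second hypothesis. Let $L$ be a line bundle over a Fano K\"ahler--Einstein manifold $M_1$, with $c_1(L)$ a large multiple of $c_1(M_1)$, and let $M_2$ be a point or a closed Einstein manifold of positive scalar curvature. We construct a steady soliton with bounded curvature and $\ric>0$ on $\R\times L\times M_2$ (Theorem \ref{main}). This gives noncontractible examples for $n=5$ and all $n\geq7$, and realises every finite group as a fundamental group (Corollary \ref{top}).

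The construction starts from an incomplete soliton in which a circle has asymptotically constant length while the other factors open like a paraboloid. This is a twisted version of the ends in \cite{BDGW}, and like those it comes from a dynamical system with a conservation law. We multiply by a line, and close up the circle with Hamilton's cigar \cite{Ha2} along a curve in the resulting plane. The position of the curve is determined by a Lyapunov--Schmidt reduction, in a gauge of DeTurck type \cite{DeT}. For large twisting the curve is strictly convex, so that the soliton lies over a sector, as Lai's flying wings \cite{La1} do. In our case, however, the potential is monotone along the whole curve.

The delicate point is positivity, since in one direction the Ricci curvature is far smaller than the error of the gluing. Near the curve we compute it from a weighted Raychaudhuri identity. Away from the curve we apply the maximum principle to four curvature components, which satisfy a cooperative system.

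\section{\bf Generalities on steady solitons}

We write $\Delta_f=\Delta+\nabla_{\nabla f}$ and $\dv_f=e^{-f}\dv\,e^f$. On a steady soliton $\Delta_ff$ is constant. We shall need three further identities.

First, the Bianchi identity says that ${\mathcal S}=\ric-\nabla^2f$ satisfies $2\,\dv_f{\mathcal S}=d(\tr\,{\mathcal S}-\Delta_ff)$ for any pair $(g,f)$. For any $1$-form $\omega$ we have $2\,\dv_f(\sym\nabla\omega)=\Delta_f\omega+{\mathcal S}(\omega)+d\,\dv_f\omega$. Hence
\begin{equation}\label{bianchi}
{\mathcal S}=\sym\nabla\omega,\quad \Delta_ff+\langle\omega,df\rangle={\rm const}
\quad\Longrightarrow\quad \Delta_f\omega+{\mathcal S}(\omega)=0.
\end{equation}
Second, on a soliton the Ricci identity gives, for any vector field $Y$,
\begin{equation}\label{ray}
\dv_f(\nabla_YY)=Y(\dv_fY)+\tr(\nabla Y\circ\nabla Y).
\end{equation}
Third, the evolution equation of the curvature \cite{Ha1} becomes, on a soliton,
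\begin{equation}\label{curv}
\Delta_fR_{ijkl}+R_{ijmn}R_{klmn}+2R_{imkn}R_{jmln}-2R_{imln}R_{jmkn}=0.
\end{equation}
We put $(\mathring Rh)_{ik}=R_{imkn}h_{mn}$, with signs such that $\mathring Rg=\ric$.

\section{\bf Multiple warped products}

Let $(M_i,g_i)$, $i=1,2$, be closed manifolds of dimension $d_i$ with $\ric(g_i)=\frac12g_i$, where $g_1$ is K\"ahler. If $M_2$ is a point, everything associated with it is to be omitted. Let $L\to M_1$ be a Hermitian line bundle with $c_1(L)=\pm2k\,c_1(M_1)$ in real cohomology. Its circle bundle has a connection form $\eta$ for which $d\eta$ is $\pm k$ times the K\"ahler form. We set
\[
q=d_1+d_2,\qquad K=4d_1k^2/q,\qquad k_1=k,\quad k_2=0,
\]
and assume $K>1$.

We use cylindrical coordinates $(t,\sigma,\theta)$ on $\R^3=\R\times\R^2$, and let $\Sigma$ be the half-plane with coordinates $(t,\sigma)$. All tensors on $\R^3$ will be $O(2)$-invariant. A metric $\gamma=g_\Sigma+a^2d\theta^2$ and positive functions $T_i=b_i^2$ on $\R^3$ define a metric
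\begin{equation}\label{metric}
g=g_\Sigma+a^2\eta^2+T_1g_1+T_2g_2
\end{equation}
of the same regularity on $M=\R\times L\times M_2$. Its Ricci tensor respects this block decomposition. With $E=d_1k^2a^2/(4T_1^2)$, equation (\ref{sol}) reads
\begin{gather}
\ric(\gamma)-\nabla^2f-\sum_id_i\frac{\nabla^2b_i}{b_i}+E\,a^2d\theta^2=0,\label{eq1}\\
\Delta_fT_i-1-\frac{|dT_i|^2-k_i^2a^2}{T_i}=0.\label{eq2}
\end{gather}
Here $\Delta_f$ is taken on $M$. The circle component of (\ref{eq1}) is $\Delta_f\log a=E$.

We first consider solutions $ds^2+\bar a^2\eta^2+\sum\bar T_ig_i$, with potential $\bar f$, depending on one variable $s$. A prime denotes $d/ds$. Put
\[
\xi=\bar a'/\bar a,\quad u_i=\bar T_i',\quad y_i=1/\bar T_i,\quad \zeta_i=\tfrac12u_iy_i,\quad H=\bar f'+\xi+\textstyle\sum d_i\zeta_i.
\]
The soliton equations, with $\Delta_{\bar f}\bar f=v^2$, follow from the system
\begin{equation}\label{ode}
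\begin{aligned}
\xi'&=-H\xi+E,&\qquad \bar a'&=\bar a\xi,\\
u_i'&=-Hu_i+1+y_i(u_i^2-k_i^2\bar a^2),&\qquad y_i'&=-u_iy_i^2,
\end{aligned}
\end{equation}
if $H>0$ is defined by the conservation law (cf.\ \cite[\S1]{BDGW})
\[
H^2=v^2+\xi^2+\textstyle\sum d_i(\zeta_i^2+\frac12y_i)-E.
\]
Indeed, differentiating this gives the remaining equation $H'=-\xi^2-\sum d_i\zeta_i^2$.

\begin{lemma}\label{end}
For $v$ near $1$ there is a solution on an interval $[s_0,\infty)$ for which $y:=y_1$ is asymptotic to $v/s$ and
\begin{equation}\label{exp}
\begin{aligned}
\bar a&=2-2d_1k^2y+O(y^{3/2}),&\qquad y_2&=y+O(y^{3/2}),\\
\bar f'&=v-\frac{q}{4v}\,y+O(y^{3/2}),&\qquad u_i&=\frac1v+O(y).
\end{aligned}
\end{equation}
Moreover $D:=\bar T_2-\bar T_1=4k^2\log s+O(1)$. These estimates are uniform in $v$. They may be differentiated any prescribed number of times, each derivative improving the error by a factor $y$.
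\end{lemma}

\begin{proof}
Adjoin $v'=0$ to (\ref{ode}). The points $\xi=y_i=0$, $u_i=1/v$ are stationary. At the one with $(\bar a,v)=(2,1)$ the eigenvalues are $-1$ (three times) and $0$ (four times). So there is a local centre manifold of any prescribed finite smoothness \cite{Car}. It is a graph over $(\bar a,y_1,y_2,v)$ and contains all nearby stationary points.

Write $|y|=|y_1|+|y_2|$. On the centre manifold $\xi$ and $u_i-1/v$ vanish when $|y|=0$. Hence $\xi'$ and $u_i'$ are $O(|y|^2)$, and (\ref{ode}) gives $\xi=O(|y|^2)$. It follows that $d/ds$ raises the order of vanishing at $|y|=0$ by one. Therefore
\[
\xi=E/v+O(|y|^3),\qquad Hu_i=1+y_i(v^{-2}-k_i^2\bar a^2)+O(|y|^2).
\]
Start at a large $s_0$ with $y_1=y_2=1/s_0$. The $\bar T_i$ grow linearly and $\log\bar a$ changes by $O(1/s_0)$, so the trajectory stays in the centre manifold. By continuity we can choose $\bar a(s_0)$ so that $\bar a\to2$. Now $\bar T_i=s/v+O(\log s)$, so $D'=4k^2/s+O(s^{-3/2})$. The expansions follow from these formulae, from $y_1-y_2=Dy_1y_2$, and from the conservation law.
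\end{proof}

\section{\bf The linearised equations}

We write the cigar as
\[
g_c=d\sigma^2+4\chi^2d\theta^2,\qquad \chi=\tanh\tfrac\sigma2,\qquad \rho=2\log\cosh\tfrac\sigma2 .
\]
Then $\ric(g_c)=\nabla^2\rho=\frac12e^{-\rho}g_c$, $|d\rho|^2=\chi^2=1-e^{-\rho}$ and $\int e^{-\rho}dA=4\pi$. Our {\em model} is the soliton $\gamma_0=dt^2+g_c$, $f_0=t+\rho$. We denote its operator $\Delta_{f_0}$, acting on tensors, by $\D$.

Let $\alpha>0$ be small, and put $v=\cos\alpha+\sin\alpha$ and $c=\cos\alpha-\sin\alpha$. Constants $C$ will be independent of $\alpha$, and $o(1)$ will tend to zero uniformly as $\alpha\to0$. A dot denotes $\partial_t$ at fixed $\sigma$. Given a large function $\psi(t)$, define $\ell(t)$ by
\begin{equation}\label{psi}
\dot\psi=\sin\alpha+\ell\cos\alpha,
\end{equation}
and define functions $s,r,z$ on $\R^3$ by
\[
s=\psi+\rho\cos\alpha=t\sin\alpha+r\cos\alpha,\qquad z=t\cos\alpha-r\sin\alpha.
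\]
Then $dr=d\rho+\ell\,dt$, $dt^2+dr^2=dz^2+ds^2$ and $cz+vs=t+r$. Off the axis, the data
\begin{equation}\label{hat}
\hat\gamma=dt^2+dr^2+\bar a(s)^2d\theta^2,\qquad \hat f=cz+\bar f(s),\qquad \hat T_i=\bar T_i(s)
\end{equation}
define an exact soliton $\hat g$ with $\Delta_{\hat f}\hat f=2$, whatever $\psi$ may be. It is part of the product of a line with the solution of Lemma \ref{end}.

We look for a solution on all of $\R^3$ of the form
\begin{equation}\label{ansatz}
\begin{gathered}
\gamma=\gamma_0+\ell^2dt^2+2\ell\,d\rho\,dt+\chi^4(\bar a(s)^2-4)\,d\theta^2+h,\\
f=\hat f+\phi,\qquad T_i=\hat T_i+\upsilon_i.
\end{gathered}
\end{equation}
Note that
\begin{equation}\label{diff}
\gamma-\hat\gamma=e^{-\rho}\bigl(d\sigma^2-4d\theta^2-(1+\chi^2)(\bar a^2-4)d\theta^2\bigr)+h.
\end{equation}
The unknowns are $\psi$ and $V=(h,\phi,\upsilon_1,\upsilon_2,\ell)$. We write the restriction of $h$ to $\R^2$ as $\tau g_c+h^\circ$ with $h^\circ$ trace-free, and we always require $\int\tau\,dA=0$ for each $t$. Using the operators of $\gamma_0$, we set
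\[
\omega=\dv_{f_0}h-\tfrac12d\,\tr h-d\phi .
\]
Let $\F=0$ be the system formed by (\ref{eq1}) with $\sym\nabla\omega$ subtracted on the left, the equation $\Delta_ff-2+\langle\omega,df\rangle=0$, and (\ref{eq2}) with $\langle\omega,dT_i\rangle$ added on the left. On $M$ this is the hypothesis of (\ref{bianchi}).

The system involves $f$ and $T_i$ only through $df$, $dT_i$ and $1/T_i$. We eliminate $\dot\psi$ by (\ref{psi}). Then $\F=\F(\psi,V)$ is a function of $\psi,\ell,\dot\ell$ and the $2$-jet of $(h,\phi,\upsilon_i)$, with no explicit dependence on $t$. There is no term in $\ddot\ell$, because the curvature does not contain $\ddot\gamma(\partial_t,\cdot)$. At $\psi=\infty$, $V=0$ we recover the model, with $dT_i=ds/v$ and $1/T_i=0$, and there $\F$ vanishes.

Let $w=e^{-0.99\rho}$ and $\delta=10^{-3}$. For a tensor $G$, let $\|G\|_t$ be the supremum, over points of $\{t\}\times\R^2$, of $w^{-1}$ times the $C^{j,1/2}$ norm of $G$ on the unit $\gamma_0$-ball about the point. In $\|V\|_t$ we take two more derivatives of $h,\phi,\upsilon_i$, and the unweighted $C^{j+1,1/2}$ norm of $\ell$. We start with $j=20$ and lower $j$ whenever we differentiate. For a function $n(t)$ we put
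\[
\M n(t)=\sup_{t'}e^{-\delta|t-t'|}|n(t')|.
\]
Then $\M\M=\M$, and $\M n=n$ if $n>0$ and $|\dot n|\leq\delta n$. Finally, let $\eps=y(\psi)$.

\begin{lemma}\label{expand}
We have $\F=\LL V+\eps N+\Q(\psi,V)$, where the terms are as follows.
\begin{enumerate}
\item[(i)] With $m=\dot\ell+\ell$, the components of $\LL V$ are
\[
-\tfrac12(\D h+2\mathring Rh-me^{-\rho}g_c),\quad \D\phi+(m-\tau)e^{-\rho},\quad \D\upsilon_i+\tfrac{\cos\alpha}v(m-\tau)e^{-\rho}.
\]
\item[(ii)] $N$ is independent of $t$ and $\|N\|\leq C$. Its first component $N_1$ satisfies $N_1(\partial_t,\cdot)=0$ and
\[
\int\tr N_1\,dA=4\pi\Lambda,\qquad \Lambda:=d_1k^2-\frac{q\cos\alpha}{4v}\geq\frac q4(K-1).
\]
\item[(iii)] If $\eps$ and $\|V\|$ are small, and $\dot\psi$ is bounded with its derivatives, then
\begin{gather*}
\|\Q\|_t\leq C(\eps^{3/2}+\eps\|V\|_t+\|V\|_t^2),\\
\|\partial_\psi\Q\|_t\leq C(\eps^{5/2}+\eps^2\|V\|_t),\qquad \|\partial_V\Q\|_t\leq C(\eps+\|V\|_t).
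\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $\psi$ enters $\F$ only through the functions in (\ref{exp}) and their derivatives, evaluated at $s$. Suppose $h,\phi,\upsilon_i$ vanish. As (\ref{hat}) is an exact solution, (\ref{diff}) shows that $\F$ is $e^{-\rho}$ times a uniformly smooth function of these quantities and of $\ell,\dot\ell$. The other terms of $\F$ contain a factor from the jet of $(h,\phi,\upsilon_i)$. We have $y(s)\leq\eps$, $y(s)=\eps+O(\eps^2\rho)$ and $\rho e^{-\rho}\leq Cw$, and each $\psi$-derivative gains a factor $\eps$. Taylor's theorem now gives the expansion and (iii), with $\LL$ the linearisation at the model.

At a soliton, the variation of $\ric-\nabla^2f$ is $-\frac12(\D h+2\mathring Rh)+\sym\nabla\omega$. If a function $T$ varies by $\upsilon$, then $\Delta_fT$ varies by $\D\upsilon-\langle h,\nabla^2T\rangle-\langle\omega,dT\rangle$. This gives (i) for $\ell=0$. Next let $n$ be a primitive of $\ell$. After subtracting the Lie derivative along $n\nabla\rho$, the variation due to $\ell$ becomes
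\[
h=-ne^{-\rho}g_c,\qquad \phi=ne^{-\rho},\qquad \upsilon_i=\tfrac{\cos\alpha}v\,ne^{-\rho}.
\]
For this variation $\omega=0$. Since $(\D+e^{-\rho})(ne^{-\rho})=me^{-\rho}$, we obtain the terms in $m$.

To find $N$ we put $V=0$ and treat $y$ as a constant. By (\ref{exp}), the left side of (\ref{eq1}) is then, to first order in $y$, the tensor $\ric-(1+\frac{qy\cos\alpha}{4v})\nabla^2\rho$ of a metric on $\R^2$ which is asymptotic to a cylinder of radius $\bar a$. By the Gauss--Bonnet and divergence theorems, the integral of its trace is
\[
4\pi-2\pi\bar a\Bigl(1+\frac{qy\cos\alpha}{4v}\Bigr)=4\pi\Lambda y+O(y^{3/2}).\qedhere
\]
\end{proof}

\begin{lemma}\label{linear}
If $\|G\|_t$ is bounded, there is a unique $V$ with $\|V\|_t$ bounded and $\LL V=G$. It satisfies $\|V\|\leq C\M\|G\|$. The same holds for $\D$ in place of $\LL$.
\end{lemma}

\begin{proof}
For $0<\beta<1$ we have $\D e^{-\beta\rho}\leq-\beta(1-\beta)e^{-\beta\rho}$. So $w_0=w\cosh\delta(t-t_0)$ and $\Phi=e^{-\rho/2}\cosh\delta t$ satisfy
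\begin{equation}\label{barrier}
\D w_0\leq-0.008\,w_0,\qquad \D\Phi\leq-0.24\,\Phi.
\end{equation}
Solve Dirichlet problems on an invariant exhaustion of $\R^3$, using Kato's inequality and the barriers $w_0$. With the Schauder estimates, this gives existence and the stated bound for $\D$, and also for $\D-e^{-\rho}$. As $w/\Phi\to0$ at infinity, comparison with $\Phi$ gives uniqueness.

The first component of $\LL$ splits into multiples of
\[
\D h(\partial_t,\cdot),\qquad (\D-e^{-\rho})h^\circ,\qquad (\D+e^{-\rho})\tau-me^{-\rho}.
\]
So it remains to solve $(\D+e^{-\rho})\tau-me^{-\rho}=G$ with $\int\tau\,dA=0$. Integration over $\R^2$ forces $4\pi m=-\int G\,dA$, and then $\ell(t)=\int_{-\infty}^te^{t'-t}m(t')\,dt'$. A function which is $O(w)$ and has zero integral over each plane is the divergence of a unique smooth radial vector field $Z$, and $Z=O(w)$. For radial fields one checks that
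\[
\D Z=\ddot Z+\dot Z+\nabla^c\dv Z+(\dv Z)\nabla\rho,
\]
where $\nabla^c$ is the gradient on the cigar. Hence $\dv\,\D Z=(\D+e^{-\rho})\dv Z$. If $G+me^{-\rho}=\dv Z$, the unique solution is therefore $\tau=\dv\,\D^{-1}Z$. The Schauder estimates for the equation of $\tau$ restore the lost derivative. Finally we solve for $\phi$ and $\upsilon_i$.
\end{proof}

Let $V_1=-\LL^{-1}N$. By uniqueness it is independent of $t$. By Lemma \ref{expand}(ii) and the last proof, its components satisfy
\begin{equation}\label{V1}
\ell=-\Lambda,\qquad h(\partial_t,\cdot)=0.
\end{equation}

\section{\bf Soliton solutions}

By (\ref{V1}), equation (\ref{psi}) is to leading order $\dot\psi=\sin\alpha-\Lambda\eps\cos\alpha$. We want a solution which leaves the unstable equilibrium and runs to infinity.

\begin{prop}\label{exist}
For small $\alpha$, the equations $\F=0$ and $(\ref{psi})$ have a solution, defined for all $t$, with $\eps\leq C\alpha$, $\|V\|_t\leq C\eps(t)$ and $\dot\psi(0)>0$. It defines a complete steady gradient Ricci soliton of bounded curvature on $M$.
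\end{prop}

\begin{proof}
We seek $V=\eps V_1+W$, with $W$ in the set ${\mathcal B}=\{\sup_t\|W\|_t\leq\alpha^{5/4}\}$. This set is convex, and compact in $C^2_{\rm loc}$. Given $W\in\mathcal B$, with last component $\ell_W$, solve
\[
\dot\psi=\sin\alpha+(\ell_W-\Lambda\eps)\cos\alpha,\qquad \Lambda\eps(0)=\tfrac12\tan\alpha.
\]
The right side is positive when $\Lambda\eps\leq\frac12\tan\alpha$, and negative when $\Lambda\eps=2\tan\alpha$. So $\psi$ increases for $t\geq0$, and $\Lambda\eps$ cannot reach $2\tan\alpha$ as $t$ decreases. Thus $\psi$ exists for all $t$, and $\eps+|\dot\psi|\leq C\alpha$. Now define $\widetilde W$ by
\[
\LL\widetilde W=-\bigl(\LL(\eps V_1)+\eps N\bigr)-\Q(\psi,\eps V_1+W).
\]
The bracket involves only derivatives of $\eps$, so the right side has norm at most $C\alpha^{3/2}$. Hence $\widetilde W\in\mathcal B$. The map $W\mapsto\widetilde W$ is continuous, by compactness and the uniqueness in Lemma \ref{linear}. The Schauder--Tychonoff theorem gives a fixed point. For this solution $\M\|V\|\leq C\M\eps+C\alpha\M\|V\|$ and $\M\eps=\eps$, so $\|V\|\leq C\eps$.

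On $M$ we have $|\nabla\omega|\leq C\alpha$, so (\ref{bianchi}) gives $\Delta_f|\omega|\geq-C\alpha|\omega|$ where $\omega\neq0$. On invariant functions $\Delta_f=\D+O(\alpha)$, so $\Delta_f\Phi\leq-\Phi/5$ by (\ref{barrier}). Thus $|\omega|/\Phi$, which tends to zero at infinity, has no positive maximum. Hence $\omega=0$ and (\ref{sol}) holds. In particular the solution is smooth in harmonic coordinates. Completeness and the curvature bound are clear from (\ref{metric}) and (\ref{ansatz}).
\end{proof}

We now set $p=\dot\psi$ and $\kappa=\dot\ell$. The next result says that the curve $\sigma=0$ in the $(z,s)$-plane is increasing and strictly convex.

\begin{prop}\label{convex}
We have $0<p\leq C\alpha$ and $C^{-1}\eps^2p\leq\kappa\leq C\eps^2p$. Moreover
\[
\|\dot V\|\leq C\kappa,\qquad \|\ddot V\|+\|\dot h(\partial_t,\cdot)\|\leq C\eps^{1/2}\kappa.
\]
\end{prop}

\begin{proof}
Differentiating $\F=0$ gives
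\[
\LL\dot V=-\dot\eps N-p\,\partial_\psi\Q-\partial_V\Q\cdot\dot V.
\]
Since $\dot p=\kappa\cos\alpha$, the H\"older norms of $p$ near $t$ are at most $|p(t)|+C\|\dot V\|_t$. So the right side has norm at most $C\eps^2|p|+C\alpha\|\dot V\|$, and Lemma \ref{linear} yields
\[
\|\dot V\|\leq C\M(\eps^2p).
\]
In particular $|\dot p|\leq C\alpha^2\M p$.

Fix $t$. As $p$ is bounded and not identically zero, the supremum defining $\M p(t)$ is positive and is attained at some $t'$. There $\M p(t')=|p(t')|$. If $t'\neq t$, then the first derivative test gives $|\dot p(t')|=\delta|p(t')|$, which is impossible for small $\alpha$. So $|p|=\M p>0$ everywhere, and $p>0$ since $p(0)>0$. Now $\eps^2p$ has small logarithmic derivative, so $\|\dot V\|\leq C\eps^2p$.

It follows that $\ddot\eps$ and its derivatives are $O(\eps^3p)$. By Lemma \ref{expand}(iii) we have $\|\LL(\dot V-\dot\eps V_1)\|\leq C\eps^{5/2}p$, and so
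\[
\|\dot V-\dot\eps V_1\|\leq C\eps^{5/2}p.
\]
As $\dot\eps=-(1+o(1))\eps^2p$, the remaining claims follow from (\ref{V1}).
\end{proof}

In particular $\log\eps$, $\log p$ and $\log\kappa$ have derivatives of size $o(1)$.

\section{\bf Positivity of the Ricci curvature}

From now on, estimates written with $O(\cdot)$ include derivatives. The data $(\gamma,df,dT_i,1/T_i)$ are within $O(\eps)$ of the model. By (\ref{diff}), their difference from the hatted data is $O(w)$ for $\sigma\geq1$, and is within $O(\eps w)$ of the corresponding difference for the model. So the mean value theorem gives the following.
\begin{enumerate}
\item[$(*)$] A smooth local expression which vanishes for the hatted data is within $O(\eps w)$ of its value on the model.
\end{enumerate}

Call a function $G$ {\em admissible} if $G=O(\eps w)$, $\dot G=O(\kappa w)$ and $\ddot G=O(\eps^{1/2}\kappa w)$. By Proposition \ref{convex}, examples are $\phi$, $\upsilon_i$, the components of $h$, $\ell^2e^{-\rho}$ and $(\bar a-2)e^{-\rho}$. On $\Sigma$ we introduce the positive definite form
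\[
\Pi=\kappa\,dt^2+\tfrac12d\sigma^2,
\]
and we write $\E$ for any quadratic form with $\pm\E\leq C\eps^{1/2}w\,\Pi$.

\begin{lemma}\label{hess}
On $\Sigma$ we have $\nabla^2t=\E$, $\nabla^2r=e^{-\rho}\Pi+\E$, and $\nabla^2G=\E$ for admissible $G$. Consequently
\begin{equation}\label{hessf}
\nabla^2f=\bar f''ds^2+e^{-\rho}\Pi+\E,\qquad \nabla^2T_i=\bar T_i''ds^2+\tfrac{\cos\alpha}v\,e^{-\rho}\Pi+\E.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\partial_t$ and $\nu=h(Y,Y)$. From (\ref{ansatz}) we have $|Y|^2=1+\ell^2+\nu$ and
\begin{align*}
(\nabla_YY)^\flat&=\dot g(Y)-\tfrac12d|Y|^2=\kappa\,dr+\dot h(Y)-\tfrac12d\nu,\\
\iota_YdY^\flat&=\dot g(Y)-d|Y|^2=\kappa\,d\rho+\dot h(Y)-d\nu.
\end{align*}
As $dY^\flat$ is a multiple of the area form of $\Sigma$, identity (\ref{ray}) becomes
\begin{equation}\label{ray2}
\dv_f\bigl(\kappa\,dr+\dot h(Y)-\tfrac12d\nu\bigr)=\partial_t\dv_fY+\tfrac14|\dot g|^2-\frac{|\kappa\,d\rho+\dot h(Y)-d\nu|^2}{2|Y|^2}.
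\end{equation}
The same identity holds for $\hat g$, with $h=0$. Each of its terms is then a smooth function of $(t,\rho)$, and so extends over the axis. We subtract the two identities term by term.
\begin{itemize}
\item By $(*)$, the difference in $\dv_f(\kappa\,dr)=\kappa\Delta_fr+\dot\kappa\langle dt,dr\rangle$ is $O(\eps\kappa w)$.
\item By Proposition \ref{convex}, $\dv_f\dot h(Y)=O(\eps^{1/2}\kappa w)$.
\item The difference in $\partial_t\dv_fY$ is $\ddot G$, where $e^G$ is the ratio of the weighted volume forms. For $h=0$ we have
\[
\det\gamma/\det\hat\gamma=(1+\ell^2e^{-\rho})\bigl(1+(4\bar a^{-2}-1)e^{-\rho}\bigr),
\]
so $G$ is admissible.
\item In $|\dot g|^2=|\dot\gamma|^2+\sum d_i(\dot T_i/T_i)^2$ we have $\dot\gamma=O(\kappa)$ and $\dot T_i/T_i=O(\eps p)$. The difference is $O(\eps\kappa w)$.
\item The difference in the last term is $O(\kappa^2w)+\langle O(\eps),d\nu\rangle$.
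\end{itemize}
Hence $\|\D\nu\|\leq C\eps^{1/2}\kappa+C\alpha\|\nu\|$, and Lemma \ref{linear} gives $\nu=O(\eps^{1/2}\kappa w)$. The inner products of $\nabla_\sigma Y$ with $\partial_\sigma$ and $Y$ are $\frac12\dot h_{\sigma\sigma}$ and $\frac12\partial_\sigma\nu$. Therefore
\begin{equation}\label{nablaY}
(\nabla_YY)^\flat=\kappa\,dr+O(\eps^{1/2}\kappa w),\qquad \nabla_\sigma Y=O(\kappa w).
\end{equation}

By $(*)$ we have $|dr|^2=1-e^{-\rho}+O(\eps w)$ and $\langle dt,dr\rangle=O(\eps w)$. As $\ddot r=\kappa$, it follows that
\begin{align*}
\nabla^2r(Y,Y)&=\kappa e^{-\rho}+O(\eps^{1/2}\kappa w),\\
\nabla^2r(Y,\partial_\sigma)&=O(\kappa w),\\
\nabla^2r(\partial_\sigma,\partial_\sigma)&=\tfrac12e^{-\rho}+O(\eps w),
\end{align*}
where the last line is again $(*)$. For $t$ and for admissible $G$ the same estimates hold without the leading terms. Since $\kappa\leq C\eps\sqrt\kappa$, the errors are of type $\E$. Finally (\ref{hessf}) follows from $f=t+r+(\bar f(s)-vs)+\phi$, $T_i=\bar T_i(s)+\upsilon_i$ and (\ref{exp}).
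\end{proof}

Let $\lambda=\rho+10\log\eps$ and $\Omega=\{\lambda\geq1\}$. We write $y$ for $y(s)$, and $\sim$ for equality up to a factor $1+o(1)$. Since $s\geq C^{-1}/\alpha$, Lemma \ref{end} gives $1/D=o(1)$, $Dy=o(1)$ and
\begin{equation}\label{asym}
\begin{gathered}
y'\sim-y^2,\qquad \bar f''\sim\tfrac q4y^2,\qquad \xi\sim E\sim\tfrac q4Ky^2,\qquad \zeta_i\sim\tfrac12y,\\
y_1-y_2\sim2(\zeta_1-\zeta_2)\sim Dy^2.
\end{gathered}
\end{equation}
These relations may be differentiated. We also note that
\begin{equation}\label{regions}
\eps^{1/2}w=o(e^{-\rho})\ \text{ on }\{\lambda\leq1\},\qquad y\geq\frac{\eps}{C\lambda}\ \text{ and }\ w=o(y^2)\ \text{ on }\Omega.
\end{equation}

\begin{prop}\label{inner}
The Ricci tensor is everywhere positive in the directions of the circle and of the $M_i$. On $\{\lambda\leq1\}$ it is positive definite.
\end{prop}

\begin{proof}
By $(*)$, the eigenvalue of $\nabla^2f$ along the circle is $\bar f'\xi+\frac12e^{-\rho}+O(\eps w)$. This is positive by (\ref{asym}) and (\ref{regions}).

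The eigenvalue along $M_i$ is $G_i/(2T_i)$, where $G_i=\langle df,dT_i\rangle$. This function is even in $\sigma$, and equals $\chi^2+O(\alpha)$ in $C^2$. So it increases with $\sigma$ in a fixed neighbourhood of the axis, and is positive outside that neighbourhood. On the axis $G_i=\dot f\,\dot T_i/|Y|^2$, where $\dot f\sim1$ and $\dot T_i=u_ip+O(\kappa)\sim p>0$.

On $\{\lambda\leq1\}$, positivity along $\Sigma$ follows from (\ref{hessf}), (\ref{regions}) and $\bar f''>0$.
\end{proof}

It remains to treat the directions of $\Sigma$ over $\Omega$. Let $X=\partial_z$ be the parallel field of $\hat g$. In the coordinates $(t,\rho)$ it is $X=\cos\alpha\,Y-p\,\partial_\rho$. Let $\Theta_{ik}=R_{ijkl}X^jX^l$ be its Jacobi operator for $g$. The eigenvalues of $\Theta$ along the circle and the $M_i$ are
\[
\Theta_a=-\frac{\nabla^2a(X,X)}a,\qquad \Theta_i=-\frac{\nabla^2b_i(X,X)}{b_i}.
\]
As $\Theta(X,\cdot)=0$, the restriction of $\Theta$ to $\Sigma$ has the form $\Theta_s\,ds^2$. We define $P=(P_0,P_1,P_2,P_3)$ by
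\[
P_0=\ric(X,X),\quad P_1=\Theta_a,\quad P_2=\frac{d_1\Theta_1+d_2\Theta_2}q,\quad P_3=\Theta_1-\Theta_2,
\]
omitting $P_3$ if $M_2$ is a point. We write $\hat\Delta$ for the drift Laplacian of $(\hat g,\hat f)$. On functions it is $\partial_z^2+\partial_s^2+c\,\partial_z+H\partial_s$.

\begin{lemma}\label{system}
On $\Omega$ we have $R(\cdot,\cdot)X=O(pw)$ and $\hat\Delta P+BP=O(pw^2)$, where, entry by entry,
\[
B\sim\begin{pmatrix}
\frac q2y^2&\frac q2(K-1)y^2&qy&\frac{d_1d_2}qDy^2\\[2pt]
qKy^3&-\frac q2Ky^2&qKy^2&d_2Ky^2\\[2pt]
y^2&(K-1)y^2&y&\frac{d_1d_2}{q^2}Dy^2\\[2pt]
2Dy^3&4k^2y^2&Dy^2&y
\end{pmatrix}.
\]
In particular $B=o(1)$, and its off-diagonal entries are positive.
\end{lemma}

\begin{proof}
The tensor $\Gamma=\nabla-\hat\nabla$ is $O(w)$. We claim that $\Gamma(\cdot,Y)=O(\kappa w)$. Along $\Sigma$ this is (\ref{nablaY}). The other components are $\partial_t\log(a/\bar a)$ and $\frac12\partial_t\log(T_i/\bar T_i)$, for which it follows from Proposition \ref{convex}. Hence
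\[
\nabla X=\cos\alpha\,\Gamma(\cdot,Y)-p\,\Gamma(\cdot,\partial_\rho)=O(pw),
\]
and $R(\cdot,\cdot)X=O(pw)$ by the Ricci identity.

Now contract (\ref{curv}) with $X^jX^l$. Apart from $\Delta_f\Theta+2\mathring R\Theta$, every resulting term contains two factors taken from $\nabla X$, $R(\cdot,\cdot)X$ and their derivatives. So $\Delta_f\Theta+2\mathring R\Theta=O(p^2w^2)$. Replacing $(g,f)$ by $(\hat g,\hat f)$, in the operator and in taking eigenvalues, costs $O(pw^2)$.

In an adapted $\hat g$-orthonormal frame, the diagonal entries of $\hat\Delta\Theta+2\mathring R\Theta$ are
\[
\hat\Delta\Theta_i+2\sum_n\sec(e_i,e_n)\Theta_n+2\sum_{l,n}\langle\hat\nabla_{e_l}e_i,e_n\rangle^2(\Theta_n-\Theta_i).
\]
Put $\Xi=\xi\Theta_a+\sum d_i\zeta_i\Theta_i$. Using O'Neill's formulae, and taking the trace for the first line, we find modulo $O(pw^2)$
\begin{align*}
-\hat\Delta P_0&=2\bar f''\Theta_s+2\bar f'\,\Xi,\\
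-\hat\Delta\Theta_a&=-2\xi'\Theta_s-2\xi\,\Xi-2E(\Theta_a-2\Theta_1),\\
-\hat\Delta\Theta_1&=-2\zeta_1'\Theta_s-2\zeta_1\Xi+y_1\Theta_1+\tfrac{4E}{d_1}(\Theta_a-2\Theta_1),\\
-\hat\Delta\Theta_2&=-2\zeta_2'\Theta_s-2\zeta_2\Xi+y_2\Theta_2.
\end{align*}
It remains to substitute $\Theta_s=P_0-P_1-qP_2$, $\Theta_1=P_2+\frac{d_2}qP_3$ and $\Theta_2=P_2-\frac{d_1}qP_3$, and to use (\ref{asym}).
\end{proof}

The component $P_2$ is negative on $\partial\Omega$, so we cannot simply compare $P$ with zero. This is where we need the twisting to be large.

\begin{prop}\label{outer}
There is an absolute constant $K_0$ such that, if $K\geq K_0$ and $\alpha$ is small, the Ricci tensor is positive definite on $\Omega$.
\end{prop}

\begin{proof}
We first compute $P$ on $\partial\Omega$. Let $J=(\kappa+p^2)e^{-\rho}$. We have $ds(X)=0$, $d\rho(X)=-p$ and $\Pi(X,X)\sim\kappa+\frac12p^2$. Also $X(a)$ and $X(T_i)$ are $O(pw)$, so their squares are $o(J)$. Hence (\ref{hessf}) and (\ref{regions}) give
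\[
P_0\sim(\kappa+\tfrac12p^2)e^{-\rho},\qquad \Theta_i\sim-\tfrac12yP_0.
\]
Next, (\ref{ansatz}) shows that $\log a=\log\bar a(s)+\frac12\log(1-e^{-\rho})+G$ with $G$ admissible. Moreover
\[
\nabla^2\rho(X,X)=(\nabla^2r-\kappa\,dt^2-\ell\nabla^2t)(X,X)=-\kappa+o(\kappa+p^2).
\]
So Lemma \ref{hess} gives $\Theta_a\sim\frac12J$. Altogether, on $\partial\Omega$,
\begin{equation}\label{bdy}
P_0,\,P_1\geq(\tfrac12-o(1))J,\qquad P_2,\,P_3\geq-(\tfrac12+o(1))yJ.
\end{equation}

We next construct a comparison function. Let $x_\beta=\frac14(\kappa+p^2)\eps^{10}e^{-\beta\lambda}$. Then $\log x_\beta$ is the sum of $-\beta r$ and a function of $t$ whose first two derivatives are $o(1)$. Hence $(\hat\Delta-y)x_\beta=(\beta^2-\beta+o(1))x_\beta$. By the method of sub- and supersolutions, there is a function $x$ on $\{\lambda>0\}$ with
\[
\hat\Delta x=yx,\qquad x_{1.01}\leq x\leq x_{0.99}.
\]
In the $(z,s)$-plane, $\Omega$ has distance at least $\frac12$ from $\{\lambda=0\}$. So the Harnack inequality and the interior gradient estimate give $|dx|\leq C_0x$ on $\Omega$. The constant $C_0$ is absolute, because the coefficients $c,H,y$ are within $o(1)$ of $1,1,0$ in $C^1$.

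On $\Omega$ we have $pw^2=p\,\eps^{19.8}e^{-1.98\lambda}$. On the other hand, Proposition \ref{convex} and (\ref{regions}) give $y^4x\geq C^{-1}p\,\eps^{16}\lambda^{-4}e^{-1.01\lambda}$. Therefore
\begin{equation}\label{small}
pw^2=o(y^4x).
\end{equation}

Take $K_0=6C_0+9$, and set
\[
\underline P=x\,(y^2,\ 1,\ -3y,\ -3y).
\]
On $\partial\Omega$ the ratio $4x/J$ lies between $e^{-0.01}$ and $e^{0.01}$, so $P\geq\underline P$ there by (\ref{bdy}). Since $\hat\Delta y\sim-y^2$, we have
\[
|\hat\Delta(yx)|\leq(2C_0+1)y^2x,\qquad |\hat\Delta(y^2x)|\leq Cy^3x.
\]
By Lemma \ref{system}, the second component of $\hat\Delta\underline P+B\underline P$ is $\sim yx$. Up to $o(y^2x)$, the first is at least $\frac q2(K-7)y^2x$. The last two are at least $(K-7-6C_0)y^2x$, with the same error, as $4k^2\geq K$. So all four exceed $y^2x$. By (\ref{small}), $U=P-\underline P$ satisfies
\[
\hat\Delta U+BU\leq0\ \text{ on }\Omega,\qquad U\geq0\ \text{ on }\partial\Omega.
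\]

We have $|U|\leq Cw$, so $U/\Phi\to0$ at infinity, and $\hat\Delta\Phi\leq-\Phi/5$ on $\Omega$. Suppose that the minimum of all the $U_i/\Phi$ is $-\mu<0$. It is attained by some $U_i$ at an interior point. There $\hat\Delta U_i\geq\mu\Phi/5$, while $(BU)_i\geq-\mu\Phi\sum_jB_{ij}=-o(1)\mu\Phi$ because the off-diagonal entries of $B$ are positive. This is a contradiction. Hence $U\geq0$, and in particular
\[
\ric(X,X)\geq y^2x.
\]
Finally, $\ric(\partial_s,\partial_s)=\bar f''+O(w)\geq C^{-1}y^2$ and $\ric(X,\partial_s)=O(pw)$. By (\ref{small}) the restriction of $\ric$ to $\Sigma$ has positive determinant. With Proposition \ref{inner} this completes the proof.
\end{proof}

Propositions \ref{exist}, \ref{inner} and \ref{outer} together give our main result.

\begin{thm}\label{main}
There is an absolute constant $K_0$ with the following property. Let $M_1$ be a closed K\"ahler--Einstein manifold of positive scalar curvature, and let $M_2$ be a point or a closed Einstein manifold of positive scalar curvature. Denote their real dimensions by $d_1,d_2$. Let $L\to M_1$ be a complex line bundle with $c_1(L)=2k\,c_1(M_1)$ in $H^2(M_1;\R)$, where $4d_1k^2\geq K_0(d_1+d_2)$. Then $\R\times L\times M_2$ admits a complete steady gradient Ricci soliton with bounded curvature and strictly positive Ricci curvature. \qed
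\end{thm}

The hypothesis holds for all high powers of the canonical bundle. If $M_1=S^2$, these have even degree, so $\R\oplus L$ is trivial. For $M_2$ we may take a round sphere, or the quotient of a special unitary group with its bi-invariant metric by any finite subgroup.

\begin{cor}\label{top}
There are complete steady gradient Ricci solitons with bounded curvature and $\ric>0$ on $\R^3\times S^2$, and on $\R^3\times S^2\times M_2$ for every closed Einstein manifold $M_2$ of positive scalar curvature. In particular, there are noncontractible examples in dimension $5$ and in every dimension $n\geq7$, and every finite group is the fundamental group of an example. \qed
\end{cor}

\begin{rmk}
Our solitons have $\dot f>0$ everywhere, so the potential has no critical point, as Hamilton's result requires. They are collapsed, since the circle has bounded length in regions where the curvature tends to zero. The construction does not decide the question for noncollapsed solitons, nor in dimensions $4$ and $6$.
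\end{rmk}

\end{document}
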